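\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem*{question}{Question}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}

\title{On the optimal query complexity of testing\\ incentive compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many queries are needed to test whether a single-parameter mechanism is dominant-strategy incentive compatible. Suppose there are $n\ge2$ players, bids lie in $\{0,\dots,m\}$, allocations lie in $\{0,\dots,d\}$, and $(m+1)^{-n/2}\le\eps\le1/16$. In the conditional-sampling model of Milionis and Pires, the answer is $\Theta(\frac n\eps\log(1+\min\{m,d\}))$, and a polynomial-time one-sided tester attains it. This settles both questions in their list of open problems. We also give tight bounds when only ordinary samples are available, where prices turn out to make testing easier. Under the uniform distribution with $d\ge m$, which includes the Boolean hypercube, the answer is $\Theta(\frac1\eps\log(2\eps(m+1)^n))$ all the way down to a single violation. For one player, our lower bound closes the $\log\log$ gap in testing sortedness with a bounded range.
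\end{abstract}

\section{Introduction}

A bidder in a complex auction can usually see what the auction does, but not how it works. Milionis and Pires~\cite{MP} proposed using property testing to audit such a black box: query it on a few bid profiles, and decide whether it is truthful or far from every truthful mechanism. They found the dependence on the number of players up to logarithmic factors. The dependence on the numbers of bids and allocations was left open, and their most query-efficient tester takes exponential time.

\begin{question}
Exactly how many queries does it take to test truthfulness, and can a polynomial-time tester manage with that many?
\end{question}

\subsection{Description of the Setting}

Write $[0:m]=\{0,\dots,m\}$. A mechanism maps a bid profile in $[0:m]^n$ to an allocation $x_i\in[0:d]$ and a price $p_i\in[0,dm]$ for every player $i$. A player with value $v$ has utility $vx_i-p_i$. One query reveals the allocations and prices of all players at one profile.

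We test two properties. A mechanism is \emph{DSIC} if truthful bidding is a dominant strategy and a bid of zero pays nothing. An allocation rule, given without prices, is \emph{coordinate-wise monotone} (CM) if each $x_i$ is nondecreasing in the $i$-th bid. These are the allocation rules of DSIC mechanisms~\cite{Mye}.

Distance is measured under a distribution $\calD$ on profiles, in one of three models.
\begin{itemize}
\item In the \emph{uniform} model, $\calD$ is uniform.
\item In the \emph{distribution-free} model, $\calD$ is unknown and the tester can sample from it.
\item In the \emph{conditional} model of~\cite{MP}, the tester can also sample one bid conditioned on all the others.
\end{itemize}
Logarithms are in base $2$, and throughout
\[
M=m+1,\qquad N=M^n,\qquad R=1+\min\{m,d\}.
\]

\subsection{Main Contributions}

The previous bounds are those of~\cite{MP}. For CM in the uniform model they are $\Omega(n/(\eps\log(n/\eps)))$ and $O(\frac n\eps\log M)$. For DSIC in the conditional model, one tester makes $O(\frac n\eps\log M\log^2\frac{2n}\eps)$ queries and takes time exponential in $m$. A second runs in polynomial time, but its query bound contains the factor $\min\{m,d\log M\}$. Milionis and Pires ask whether this computational gap can be closed, and they conjecture that $\widetilde O(\frac n\eps\log d)$ queries suffice.

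The statements below summarize Theorems~\ref{thm:lb}, \ref{thm:lbfree}, \ref{thm:ub} and~\ref{thm:small}. All upper bounds are one-sided, and all lower bounds hold against adaptive two-sided testers.

\begin{inftheorem}
Let $n\ge2$ and $N^{-1/2}\le\eps\le1/16$. In the conditional and uniform models, DSIC and CM both have query complexity $\Theta(\frac n\eps\log R)$. The testers run in polynomial time.
\end{inftheorem}

This proves the conjecture and closes the computational gap. When $d<m$, the tester draws $\widetilde O(nd/\eps)$ conditional samples. A polynomial dependence on $d$ is unavoidable there if the cost is to be independent of $m$ (Proposition~\ref{prop:samples}).

Conditional samples are a strong resource, so we also determine what happens without them. Put
\[
\rho=\frac{\log M}{\log R},\qquad
\Phi=\min\left\{d,\ \frac{\log M}{\log(2\rho)}\right\}.
\]

\begin{inftheorem}
Let $n\ge2$ and $N^{-1/5}\le\eps\le1/16$. In the distribution-free model, the optimal total number of queries and samples is $\Theta(\frac n\eps\Phi)$ for DSIC. For CM it is $\Theta(\frac n\eps\log M)$, even if $d=1$. The testers draw $O(1/\eps)$ samples and run in time $\widetilde O(n^2/\eps)$.
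\end{inftheorem}

Since $\Phi\le\log M$, this DSIC tester improves on both testers of~\cite{MP} in queries, samples and time, while using a weaker oracle. The factor $\Phi$ is $\Theta(d)$ when $m$ is very large, and $\Theta(\log m/\log\log m)$ when $d$ is about $\log m$.

Finally, we let $\eps$ go down to $1/N$. Put
\[
K=\eps N,\qquad t=\max\{1,\log_MK\},\qquad R^*=R\cdot\min\{1,K/M\}.
\]

\begin{inftheorem}
For all $n,m,d$ and $1/N\le\eps\le1/16$, the query complexity of DSIC and of CM in the uniform model lies between
\[
\Omega\Big(\frac t\eps\log(2+R^*)\Big)
\quad\text{and}\quad
O\Big(\frac1\eps\min\{n\log(2+R^*),\ \log(2K)\}\Big).
\]
\end{inftheorem}

These bounds match if $n$ is bounded, if $\eps\ge N^{-0.99}$, or if $d\ge m$. In particular, they match on the whole range $2^{-n}\le\eps\le0.01$ of the lower bound in~\cite{MP}. On the hypercube they give $\Theta(\frac1\eps\log(2\eps2^n))$. For $n=1$, they show that testing sortedness of an array of length $M$ with entries in $\{1,\dots,r\}$, $r\ge2$, takes $\Theta(\frac1\eps\log(2+\eps\min\{M,r\}))$ queries. We do not have matching bounds when, simultaneously, $n$ is unbounded, $\eps=N^{-1+o(1)}$ and $d<m$.

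\subsection{Techniques}

\paragraph{Lower bounds.}
Following Belovs~\cite{Bel}, we write an allocation with one digit for each level of a tree, and corrupt one level. His corruption slightly changes the distribution of a single answer, so the digits must come from an alphabet that grows with the depth. Ours preserves this distribution exactly, so a constant alphabet suffices. Prices could leak information, because they accumulate the allocations of all lower bids. We prevent this by keeping digit sums fixed, a device from the convexity lower bound of~\cite{BBB}. Without conditional samples, a different construction hides a violation at an unknown distance from each sampled point.

\paragraph{Upper bounds.}
Truthfulness between two bids is transitive along increasing bids. Also, any partial mechanism without a visible violation extends to a DSIC one. Hence the binary-search test of~\cite{EKKRV} applies to DSIC, whatever rule chooses the pivots. We obtain different bounds by taking pivots from midpoints, from conditional samples, and from the prices themselves. For very small $\eps$ we instead query random subcubes, so that each query serves many players.

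\subsection{Related Work}

The problem and the conditional model are due to Milionis and Pires~\cite{MP}, whose second tester also walks down a tree of intervals. We refer to them for related work in mechanism design.

Binary-search testing of sortedness is due to Erg\"un et al.~\cite{EKKRV}. Halevy and Kushilevitz~\cite{HK} made it distribution-free, and Chakrabarty et al.~\cite{CDJS} fitted search trees to known product distributions. For arrays with $r$ distinct values, Pallavoor, Raskhodnikova and Varma~\cite{PRV} gave an $O(\frac1\eps\log r)$ tester. If the values come from an unrestricted range, this is optimal for constant $\eps$~\cite{Fis}. For the range $\{1,\dots,r\}$, the best adaptive lower bound we know of is Belovs's $\Omega(\log r/\log\log r)$~\cite{Bel}; see the recent account in~\cite{CMV}.

Belovs also proved the bound $\Theta(\frac1\eps\log(\eps M))$ on a line with a large range. We use his greedy choice of short violations, and a division into blocks that he credits to de Wolf. Our count of the levels that a set of queries can reach is his as well, and extends a lemma of Chockler and Gutfreund~\cite{CG}.

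The utility of a truthful bidder is convex in her value, which links our problem to convexity testing~\cite{BBB,LNV}. Querying where two supporting lines meet is the method of Eisner and Severance~\cite{ES}; it is used in~\cite{LNV} for functions with two slopes.

\section{Preliminaries and Definitions}

A \emph{line in direction $i$} is a set of profiles obtained by fixing all bids except the $i$-th. On such a line, $x(b)$ and $p(b)$ denote the allocation and price of player $i$ at bid $b$. We call this pair the \emph{outcome} at $b$.

\begin{definition}[Compatibility]
Bids $b\le c$ on a line are \emph{compatible} if $x(b)\le x(c)$ and
\begin{equation}\label{eq:comp}
b\,\big(x(c)-x(b)\big)\le p(c)-p(b)\le c\,\big(x(c)-x(b)\big).
\end{equation}
Otherwise they \emph{conflict}. A bid is \emph{admissible} if $p(b)\le b\,x(b)$. When testing CM, we drop~\eqref{eq:comp} and call every bid admissible. A set of profiles is \emph{consistent} if, on every line, its members are admissible and pairwise compatible.
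\end{definition}

Compatibility says that neither of the values $b,c$ gains by reporting the other. As in~\cite{MP}, a mechanism is DSIC exactly when, on every line, $p(0)=0$ and consecutive bids are compatible. Any nondecreasing $x:[0:m]\to[0:d]$ becomes DSIC with Myerson's prices
\begin{equation}\label{eq:price}
p(b)=b\,x(b)-\sum_{c<b}x(c).
\end{equation}

\begin{definition}[Testers]
A function is \emph{$\eps$-far} from a property if it differs from every function with the property on a set of $\calD$-measure at least $\eps$. An \emph{$\eps$-tester} accepts functions with the property, and rejects $\eps$-far functions, each with probability at least $2/3$. It is \emph{one-sided} if it never rejects a function with the property, and \emph{non-adaptive} if its queries do not depend on earlier answers.
\end{definition}

The next lemma holds for both properties. Its second part is a form of the taxation principle.

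\begin{lemma}\label{lem:ext}
(a) Let $a\le b\le c$ lie on a line. If $a,b$ are compatible and $b,c$ are compatible, then so are $a,c$.

(b) A set $G$ of profiles is consistent for $f$ if and only if some function with the property agrees with $f$ on $G$.
\end{lemma}

\begin{proof}
For (a), add the two instances of~\eqref{eq:comp} and use that both allocation increments are nonnegative.

In a DSIC mechanism, all pairs on a line are compatible by (a), and compatibility with $0$ implies admissibility. Conversely, let $G$ be consistent. Each player's output can be defined separately on each line in her direction. On one such line, form a menu from $(0,0)$ and the outcomes at the members of $G$. Give each value a menu entry that maximizes its utility. By consistency, the members of $G$ can keep their own outcomes. No value gains by misreporting, and value $0$ pays $0$ because prices are nonnegative. For CM, give each bid the largest allocation of a member of $G$ at or below it, or $0$ if there is none.
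\end{proof}

\section{Main Results}

\subsection{Lower bounds under the uniform distribution}

\begin{theorem}\label{thm:lb}
Let $1/N\le\eps\le1/16$. In the uniform model, every $\eps$-tester for DSIC or CM makes $\Omega(\frac t\eps\log(2+R^*))$ queries.
\end{theorem}

Uniform samples can be simulated, so this bound holds in all three models. For $n\ge2$ and $\eps\ge N^{-1/2}$ it reads $\Omega(\frac n\eps\log R)$. We use the following standard argument.

\begin{lemma}\label{lem:labels}
Let $f$ be a random DSIC mechanism. For each $\lambda$ in a finite set $\calL$ of labels, let $f_\lambda$ be a random mechanism whose allocation rule is $\eps$-far from CM with probability at least $1/2$. Assume that all these distributions have finite support. Suppose that each set $Q$ of profiles \emph{cuts} at most $|Q|$ labels, and that $f|_Q$ and $f_\lambda|_Q$ have the same distribution unless $Q$ cuts $\lambda$. Then testing either property takes $\Omega(|\calL|)$ queries.
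\end{lemma}

\begin{proof}
Reduce the error to $1/10$ by repetition, and let $q<|\calL|$ be the resulting number of queries. The tester accepts $f$ with probability at least $0.9$, and each $f_\lambda$ with probability at most $0.55$. Fix its coins. A leaf of its decision tree whose queries do not cut $\lambda$ is reached with the same probability under $f$ and $f_\lambda$. Sum over accepting leaves, and average over $\lambda$ and the coins. This gives $0.55\ge0.9(1-q/|\calL|)$.
\end{proof}

\paragraph{A random line.}
Fix integers $k,T\ge1$ and $\ell\ge4^k$ with $T\ell\le M$ and $T\cdot22^k\le d+1$. Divide the first $T\ell$ bids into blocks $0,\dots,T-1$ of length $\ell$. In each block, call the first $4^k\lfloor\ell/4^k\rfloor\ge\ell/2$ bids \emph{regular}, and divide them into $4^k$ equal intervals. Numbering these intervals in base $4$ gives each regular bid $b$ digits $c_1,\dots,c_k\in\{0,1,2,3\}$. The \emph{level-$j$ node} $v_j(b)$ consists of the regular bids in the same block that share the first $j-1$ digits of $b$.

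Give every node $v$ an independent uniform bit $\theta(v)$. Define two sequences, indexed by $0,1,2,3$:
\[
\sigma_0=(3,5,7,9),\qquad \sigma_1=(0,1,2,21).
\]
A regular bid in block $h$ is allocated
\[
x(b)=h\cdot22^k+\sum_{j=1}^k22^{k-j}\,\sigma_{\theta(v_j(b))}(c_j).
\]
Any other bid is allocated $(h+1)22^k-1$, where $h$ is the last block starting at or before it. Both sequences are increasing, so $x$ is nondecreasing. We use the prices~\eqref{eq:price}.

Both sequences also sum to $24$. Hence a node lying wholly to the left of $b$ contributes the same amount to $\sum_{c<b}x(c)$ whatever its bit is. So \emph{the outcome at a regular bid $b$, price included, depends only on $\theta(v_1(b)),\dots,\theta(v_k(b))$}. The outcomes at the other bids are constants.

To \emph{corrupt level $j$} of a block, we change the outcome at each regular bid $b$ of that block with $c_j=1$. Its new outcome is the one it would have if $\theta(v_j(b))$ were flipped. This has two consequences.
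\begin{enumerate}
\item[(i)] Across the four children of a level-$j$ node, the $j$-th base-$22$ digit of the allocation becomes $(3,1,7,9)$ or $(0,5,2,21)$. The more significant digits are constant on the node. So one child is allocated strictly more than the next, and the block contains at least $\ell/8$ disjoint pairs that violate monotonicity.
\item[(ii)] If a set of bids meets at most one child of each level-$j$ node of the block, corruption does not change the joint distribution of its outcomes. Indeed, flipping $\theta(v)$ at the nodes where the set meets child $1$ preserves the distribution of $\theta$ and undoes the corruption on the set.
\end{enumerate}

When $R<22$ we use a \emph{Boolean line} instead, modeled on the hard edges of~\cite{MP}. Here $k=T=1$, and there is one node, containing all bids, with bit $\theta$. Every outcome is $(\theta,0)$. The first $\lfloor M/2\rfloor$ bids have digit $0$ and the rest have digit $1$. Corruption is defined as before, and (ii) still holds. If $\theta=1$, corruption creates at least $M/3$ disjoint violating pairs.

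\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Call the first $s$ players \emph{active}. The others always receive $(0,0)$. Partition the $M^{n-s}$ bid vectors of the other players into $G$ groups of nearly equal size, each of size at least $M^{n-s}/(2G)$. A profile belongs to the group of its last $n-s$ bids. We will always have $s=1$ or $T=1$.

Define $f$ by placing an independent random line on every line in an active direction. A label $(g,i,h,j)$ consists of a group, an active player, a block and a level. To obtain $f_\lambda$, corrupt level $j$ of block $h$ on every line in direction $i$ within group $g$. Say that $Q$ cuts this label if, on one of these lines, it meets two children of a level-$j$ node of block $h$. By (ii) and independence, a label that is not cut leaves the distribution of the answers unchanged.

To count cut labels, classify the queries by group and, if $T>1$, by the block containing their first bid. Encode a query by concatenating the $k$ digits of each of its $s$ active bids, using $k$ copies of a new symbol for a bid that is not regular. If $(g,i,h,j)$ is cut, two strings of the corresponding class first differ at position $(i,j)$. Among $q\ge1$ strings there are at most $q-1$ positions of first difference, since after sorting each is realized by a consecutive pair. So $Q$ cuts at most $|Q|$ labels. Lemma~\ref{lem:labels} now gives the bound $\Omega(GsTk)$, provided that $f_\lambda$ has $K$ disjoint violating pairs with probability at least $1/2$.

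\emph{Case 1: $K\ge M/16$.} Take $s=\lfloor t\rfloor$, $G=\lfloor1/(16\eps)\rfloor$, $T=1$ and $\ell=M$. Then $G\le M^{n-s}$, and each group contains at least $N/(2GM)$ lines in each active direction. If $R\ge22$, take $k=\lfloor\log_{22}R\rfloor$. By (i), there are at least $N/(16G)\ge K$ disjoint violating pairs. If $R<22$, use Boolean lines. With probability at least $1/2$, at least half of the corrupted lines have $\theta=1$, which gives at least $N/(12G)\ge K$ pairs. In both cases $GsTk=\Omega(\frac t\eps\log R)$.

\emph{Case 2: $K<M/16$.} Take $s=1$, $G=M^{n-1}$, $\ell=\lceil8K\rceil$ and $T=\lfloor M/\ell\rfloor$. Then $GT\ge1/(18\eps)$ and $R/T\ge8R^*$. If $R/T\ge22$, take $k=\lfloor\log_{22}(R/T)\rfloor$. This is allowed, since $22^k\le M/T\le2\ell$ implies $4^k\le\ell$. By (i), there are at least $\ell/8\ge K$ disjoint violating pairs. We obtain $\Omega(\frac1\eps\log(2+R^*))$.

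If instead $R/T<22$, then $R^*<3$ and it suffices to prove $\Omega(1/\eps)$. At least $N/3$ profiles have a first bid that is even and smaller than $m$. Choose $\lfloor1/(6\eps)\rfloor$ disjoint sets of $\lceil K\rceil$ such profiles as labels. Let $f$ be the zero mechanism, and let $f_\lambda$ allocate $1$ to the first player on the set $\lambda$. Say that $Q$ cuts the labels it intersects, and apply Lemma~\ref{lem:labels}.
\end{proof}

\subsection{Lower bounds for unknown distributions}

We defer the proofs of the next two results to Appendix~\ref{app:free}.

\begin{theorem}\label{thm:lbfree}
Let $n\ge2$ and $N^{-1/2}\le\eps\le1/16$. A distribution-free $\eps$-tester for DSIC either draws $\Omega(N^{1/4})$ samples or makes $\Omega(\frac n\eps\Phi)$ queries. The same holds for CM with $\log M$ in place of $\Phi$, for every $d\ge1$.
\end{theorem}

If $\eps\ge N^{-1/5}$, then $\frac n\eps\log M=O(N^{1/4})$. In that range the stated query bounds are therefore lower bounds on the total cost.

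\begin{proposition}\label{prop:samples}
For every $d\ge30$ there is an $m$ such that, for $n=1$ and $\eps=1/16$, every DSIC tester in the conditional model uses $\Omega(d^{1/3})$ queries and samples in total.
\end{proposition}

\subsection{Testing mechanisms (upper bounds)}

\begin{theorem}\label{thm:ub}
For all $n,m,d\ge1$ and $0<\eps\le1$, the following one-sided $\eps$-testers exist.
\begin{enumerate}
\item[(a)] For DSIC and CM, a non-adaptive distribution-free tester with $O(\frac n\eps\log M)$ queries and $O(1/\eps)$ samples.
\item[(b)] For DSIC, a distribution-free tester with $O(\frac n\eps\Phi)$ queries and $O(1/\eps)$ samples.
\item[(c)] For DSIC and CM, a tester in the conditional model with $O(\frac n\eps\log R)$ queries and $O(\frac{nd}\eps\log^2\frac{2n}\eps)$ samples.
\item[(d)] For DSIC and CM, a tester in the uniform model with $O(\frac n\eps\log(2+R^*))$ queries.
\end{enumerate}
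With unit-cost arithmetic and time $\widetilde O(n)$ per oracle call, as in~\cite{MP}, tester (c) runs in time $\widetilde O(n^2d/\eps)$ and the others in time $\widetilde O(n^2/\eps)$.
\end{theorem}

A \emph{pivot rule} on a line assigns one or more pivots in $(l,r)$ to each pair of bids with $r-l\ge2$. It may use the outcomes at $l$ and $r$. It may not use the bid being searched for.

\begin{algo}[Search for a bid $b$ on a line]\label{alg:search}\leavevmode
\begin{enumerate}
\item Query $0$, $m$ and $b$. Fail if $b$ is inadmissible or if $0$ and $m$ conflict. Set $(l,r)=(0,m)$.
\item While $l<b<r$ and $x(l)<x(r)$, do the following. Query the pivots of $(l,r)$, and list them in order together with $l$ and $r$. Fail if two consecutive members of the list conflict. Otherwise replace $l,r$ by consecutive members with $l\le b\le r$.
\item Fail if $b$ conflicts with $l$ or $r$. Otherwise pass.
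\end{enumerate}
\end{algo}

Call an open interval \emph{live} if some search executes the body of the loop on it.

\begin{lemma}\label{lem:search}
Fix a line and a pivot rule. The bids that pass are pairwise compatible. Any family of pairwise disjoint live intervals has at most $d$ members.
\end{lemma}

\begin{proof}
By transitivity, the bids $0,m$ and the pivots of a search are pairwise compatible for as long as the search has not failed. A bid that passes is compatible with all of them.

Let $b<c$ both pass. Their searches coincide until an endpoint or pivot $w\in[b,c]$ appears. If one appears, then $b,c$ are compatible by transitivity through $w$. Otherwise both searches stop at the same interval, with $x(l)=x(r)$. Then $b$ and $c$ have the same allocation as $l$, and by~\eqref{eq:comp} the same price, so they are compatible.

Now let $(l,r)$ and $(l',r')$ be live, with $r\le l'$. The last interval shared by their searches has a pivot $w\in[r,l']$. Hence $x(r)\le x(w)\le x(l')$. The allocation rises by at least $1$ across each live interval, which proves the second claim.
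\end{proof}

\begin{algo}[The tester]\label{alg:test}
Repeat $\lceil6/\eps\rceil$ times: draw a profile from $\calD$, and search for it on each of the $n$ lines through it. Reject if some search fails. Otherwise accept.
\end{algo}

The tester is one-sided by Lemma~\ref{lem:ext}. For soundness, fix the pivot rules on all lines. By Lemma~\ref{lem:search}, the profiles that pass all $n$ searches form a consistent set. If the input is $\eps$-far, the complement of this set has measure at least $\eps$.

In (c), the rules are random and a search may \emph{give up}, neither passing nor failing. This will happen with probability at most $\eps/(2n)$ in each direction. So each repetition rejects with probability at least $\eps/2$, and the tester accepts with probability at most $e^{-3}$.

It is enough to bound the expected numbers of queries and samples, for every input. We stop and accept if either number exceeds $20$ times its bound, which adds at most $1/10$ to the error. The time bounds will be immediate, since each oracle call is accompanied by only polylogarithmically many arithmetic and dictionary operations.

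\begin{proof}[Proof of Theorem~\ref{thm:ub}(a) and (d)]
Use the single pivot $\lfloor(l+r)/2\rfloor$. A search takes $O(\log M)$ steps. All pivots that it might need are determined by $b$, so they can be queried in advance. This proves (a).

For (d), query the pivots only when needed, and store all answers. Number the steps from $j=0$. Each line has at most $2^j$ intervals at step $j$, and each interval has at most $M2^{-j}$ interior bids. At most $\min\{d,M\}\le R$ of these intervals are live. So a search for a uniform bid executes step $j$ with probability at most $\min\{1,R2^{-j}\}$. On the other hand, one direction has at most $M^{n-1}2^j=\frac1\eps\cdot\frac KM2^j$ distinct pivots at step $j$. The expected number of distinct pivots queried in one direction is therefore
\[
O\Big(\frac1\eps\Big)\sum_{j\ge0}\min\Big\{\frac KM2^j,\ 1,\ R2^{-j}\Big\}
=O\Big(\frac1\eps\log(2+R^*)\Big).\qedhere
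\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}(b)]
If $d>m$, then $\Phi=\log M$ and we use (a). Otherwise fix $0\le\gamma\le1/8$. For a live interval, put
\[
L=r-l,\qquad \Delta=x(r)-x(l),\qquad z=\frac{p(r)-p(l)}{\Delta}.
\]
By compatibility, $z\in[l,r]$. It is the value that is indifferent between the outcomes at $l$ and $r$.

If $L\le4$, take all interior bids as pivots, which ends the search. Otherwise let $w^-$ be the largest integer below $z-\gamma L$, and let $w^+$ be the smallest integer above $z+\gamma L$. The pivots are those of $w^-,w^+$ that lie in $(l,r)$. There is at least one, because $w^+-w^-\le2\gamma L+2<L$.

If the next interval lies within $[w^-,w^+]$, its length is at most $\max\{4\gamma L,4\}$. Suppose instead that it is $(w^+,r)$, with allocation increment $\Delta'$. Apply~\eqref{eq:comp} to the pairs $l,w^+$ and $w^+,r$ to get
\[
z\Delta\ge l(\Delta-\Delta')+w^+\Delta',
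\quad\text{that is,}\quad
(z-l)\Delta\ge(w^+-l)\Delta'.
\]
Since $w^+-l>(1+\gamma)(z-l)$, we obtain $\Delta'<\Delta/(1+\gamma)$. The interval $(l,w^-)$ is symmetric. Thus every step shrinks either the length or the allocation increment, and neither ever grows.

With $\gamma=0$, there are at most $d+2$ steps, since $\Delta$ is an integer. With $\gamma=1/(8\sqrt\rho)$, the number of steps is
\[
O\Big(\sqrt\rho\,\log R+\frac{\log M}{\log(2\sqrt\rho)}\Big)
=O\Big(\frac{\log M}{\log(2\rho)}\Big),
\]
because $\sqrt\rho\,\log R=(\log M)/\sqrt\rho$. We use the better of the two choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}(c)]
If $d\ge m$, use (a). Otherwise equip each line with independent samples $w_1,w_2,\dots$ from its conditional distribution $\mu$. The pivot of $(l,r)$ is the first sample that lies in $(l,r)$. A search draws the samples in order as it needs them, and queries only the pivots. It gives up if it is still running after $S$ samples, where $S$ is chosen below. Each repetition uses fresh samples.

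Conditioned on the line, the searched bid $b$ has distribution $\mu$ and is independent of the samples. For $s\ge1$, let $I_s$ be the largest interval of bids in $(0,m)$ that contains $b$ and none of $w_1,\dots,w_s$. Take $I_s$ to be empty if there is no such interval. We claim that
\begin{equation}\label{eq:gap}
\Pr[\mu(I_s)>\eta]\le2e^{-\eta s/2}\qquad(\eta>0).
\end{equation}
Indeed, if $\mu(I_s)>\eta$, then $I_s$ contains the shortest interval of mass greater than $\eta/2$ that starts at $b$, or the shortest such interval that ends at $b$. For fixed $b$, each of these avoids all $s$ samples with probability at most $e^{-\eta s/2}$. Integrating~\eqref{eq:gap} gives $\E[\mu(I_s)^2]\le16/s^2$.

Let $\alpha_s$ be the probability that the search is still running after $s$ samples. In that event its current interval is $I_s$, and this interval is live. Given the samples, Lemma~\ref{lem:search} leaves at most $d$ possibilities for it. Those of mass at most $\eta$ contain $b$ with total probability at most $d\eta$. Hence $\alpha_s\le d\eta+2e^{-\eta s/2}$. Taking $\eta=\frac2s\ln(es/d)$ gives
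\[
\alpha_s\le\frac{3d}s\ln\frac{es}d\qquad(s\ge d).
\]

The sample $w_{s+1}$ is queried only if the search is still running and $w_{s+1}\in I_s$. By the Cauchy--Schwarz inequality, this has probability at most $\frac4s\sqrt{\alpha_s}$. The terms with $s\le d$ sum to $O(\log(2d))$, and the remaining terms sum to $O(1)$. So a search makes $O(\log R)$ queries in expectation.

Choose $S=\lceil C\frac{nd}\eps\log\frac{2n}\eps\rceil$ for a sufficiently large absolute constant $C$. Then $\alpha_S\le\eps/(2n)$, as required. The expected number of samples in a search is at most $1+\sum_{1\le s<S}\alpha_s=O(d\log^2\frac{2n}\eps)$.
\end{proof}

\subsection{A tester for small distance parameters}

When $K$ is much smaller than $N$, testing the players separately is wasteful. The following theorem, proved in Appendix~\ref{app:small}, has no explicit dependence on $n$.

\begin{theorem}\label{thm:small}
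Let $1/N\le\eps\le1$. In the uniform model, DSIC and CM have one-sided non-adaptive $\eps$-testers with $O(\frac1\eps\log(2K))$ queries.
\end{theorem}

\section{Conclusion and Future Directions}

We have determined the query complexity of testing incentive compatibility in all three models, for $n\ge2$ and $N^{-1/5}\le\eps\le1/16$. In the uniform and conditional models the bounds are tight well beyond this range. Two questions remain.
\begin{itemize}
\item What is the exact complexity for the very smallest $\eps$? In the uniform model, this is open only when $n$ is unbounded, $\eps=N^{-1+o(1)}$ and $d<m$. For unknown distributions, it is open for $d\ge m$ as well.
\item How many conditional samples must accompany $O(\log d)$ queries per line? For one player, constant $\eps$ and large $m$, our bounds are $\Omega(d^{1/3})$ and $O(d)$.
\end{itemize}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Theorem~\ref{thm:lbfree} and Proposition~\ref{prop:samples}}\label{app:free}

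\begin{definition}[Funnel]
A \emph{funnel of depth $k$} consists of intervals $I_v\subseteq[0:m]$, one for each binary string $v$ of length at most $k$, and one-player functions $\phi_w$ with the tested property, one for each $w\in\{0,1\}^k$. We require the following.
\begin{enumerate}
\item[(F1)] $I_{v0}$ and $I_{v1}$ are disjoint subintervals of $I_v$, with $I_{v0}$ on the left.
\item[(F2)] All $\phi_w$ for which $w$ extends $v$ have the same outcomes outside $I_v$.
\item[(F3)] For $|w|=k$, the interval $I_w$ consists of two bids. The function $\phi_w$ allocates $x^-$ to the lower one and $x^+$ to the upper one, where $x^-<x^+$ do not depend on $w$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:funnel}
For CM there is a funnel of depth $\lfloor\log M\rfloor-1$. For DSIC there is a funnel of depth $\lfloor\Phi/16\rfloor$, provided this is positive.
\end{lemma}

\begin{proof}
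For CM, use dyadic intervals, and let $\phi_w$ jump from $0$ to $1$ inside $I_w$.

For DSIC, fix an integer $\Lambda\ge1$. We build nondecreasing integer sequences with sum zero, from the inside out. At stage $h$ they have a common length $L_h$ and entries in $[-s_h,s_h]$. Start with $(-1,1)$, so that $L_0=2$ and $s_0=1$. Put $\tau=\lceil s_h/\Lambda\rceil$ and $a=\lceil s_h/\tau\rceil\le\Lambda$. A sequence at stage $h+1$ has $2a+2$ blocks of length $L_h$, in one of two forms:
\begin{itemize}
\item $a$ blocks with value $-(a+1)\tau$, then a stage-$h$ sequence, then $a+1$ blocks with value $a\tau$;
\item $a+1$ blocks with value $-a\tau$, then a stage-$h$ sequence, then $a$ blocks with value $(a+1)\tau$.
\end{itemize}
Both forms have sum zero, and both are nondecreasing because $a\tau\ge s_h$. We take
\[
s_{h+1}=(a+1)\tau\le s_h+2\tau-1\le(1+2/\Lambda)s_h+1.
\]
Thus $L_k\le2(2\Lambda+2)^k$ and $s_k\le(k+1)e^{2k/\Lambda}$.

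The bits of $w$ select the forms, outermost first. The interval $I_v$ is the position of the inner sequence after the choices $v$. To obtain $\phi_w$, add $s_k$ to every entry, allocate $2s_k$ to any remaining bids, and use the prices~\eqref{eq:price}. Conditions (F1) and (F3) are clear. Condition (F2) holds for allocations by construction. It holds for prices because the allocations in $I_v$ always sum to $s_k|I_v|$. So a funnel exists whenever
\begin{equation}\label{eq:fit}
2(2\Lambda+2)^k\le M\qquad\text{and}\qquad2(k+1)e^{2k/\Lambda}\le d.
\end{equation}

Take $k=\lfloor\Phi/16\rfloor\ge1$ and $\Lambda=\lceil\rho^2\rceil$, and write $A=\log M$ and $B=\log R$. Since $2\Lambda+2\le(2\rho)^3$, the logarithm of the first left-hand side in~\eqref{eq:fit} is at most $4k\log(2\rho)\le A$. For the second, note that $k\le A/16$ and hence $k/\Lambda\le B^2/(16A)$. If $A\ge B^2$, that left-hand side is at most $4ke^{1/8}\le d$. If $A<B^2$, then $k\le B^2/16$ and $k/\Lambda\le B/16$, so it is at most $\frac14B^2e^{B/8}\le2^{B-1}\le d$.
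\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbfree}]
Let $k$ be the depth in Lemma~\ref{lem:funnel}. If $k=0$, the claim follows from Theorem~\ref{thm:lb}, so assume $k\ge1$. Call the first $s=\lfloor n/2\rfloor$ players active. A \emph{cell} is the set of profiles obtained by fixing the bids of the other players. There are $C=M^{n-s}\ge\sqrt N$ cells. Partition them into $G=\lfloor1/(8\eps)\rfloor$ groups, each containing at least $C/(2G)$ cells.

\emph{The yes-instance.} In each cell and for each active $i$, independently draw uniform $w_i\in\{0,1\}^k$ and $\theta_i\in\{0,1\}$. Let $z_i$ be the lower bid of $I_{w_i}$ if $\theta_i=0$, and the upper bid otherwise. These bids define a profile $z$, the \emph{center} of the cell. On the line through $z$ in direction $i$, player $i$ faces $\phi_{w_i}$. All other outcomes are zero. This function has the property. Let $\calD$ be uniform on the centers.

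\emph{The no-instance.} Also draw a uniform label $(g,i,j)$, consisting of a group, an active player and a level. Modify each cell of group $g$ as follows. Flipping both $\theta_i$ and the $j$-th bit of $w_i$ gives a string $w_i'$ and a \emph{twin} center $z'$, which differs from $z$ only in coordinate $i$. Let $v$ be the first $j-1$ bits of $w_i$. Let $J$ and $J'$ be the children of $I_v$ containing $z_i$ and $z_i'$, respectively.

On the line through $z$ and $z'$, player $i$ now faces $\phi_{w_i}$ on $J$ and $\phi_{w_i'}$ on $J'$. She receives zero on the rest of $I_v$, and the common outcomes given by (F2) outside $I_v$. Every other active player $i'$ faces $\phi_{w_{i'}}$ on both of her lines through $z$ and through $z'$. Split the probability mass of the cell equally between $z$ and $z'$. The resulting function and distribution are unchanged if we exchange the roles of $z$ and $z'$ in any cell of the group.

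With probability $1/2$, independently across these cells, the left one of $z,z'$ is allocated $x^+$ and the right one $x^-$. Such a violation costs mass $1/(2C)$ to repair. With probability at least $1/2$ it occurs in at least half of the cells of the group. The distance is then at least $1/(8G)\ge\eps$.

\emph{Indistinguishability.} Reduce the error of the tester to $1/10$, and suppose that it then uses $q$ queries and $S$ samples. We may draw the samples first. Except with probability $S^2/(2C)$, they lie in distinct cells. In that event, exchange $z$ and $z'$ in every cell whose sample was the twin. This preserves the distribution of the random choices and leaves the function unchanged. So, at a cost of $S^2/(2C)$ in total variation, we may assume that in both experiments the samples are centers of independent uniform cells.

Now fix everything except the label, and consider the run on the yes-instance. Suppose the no-instance differs from it at a query $b$ in a cell with center $z$. Then the cell is in group $g$, and $b_i\in I_v\setminus J$. Moreover, $b$ differs from $z$ in coordinate $i$ and in at most one other coordinate. So $b$ determines $g$ and leaves at most two choices for $i$. Given $i$, the bid $b_i$ determines $j$, since the sets $I_v\setminus J$ for different levels are disjoint. Hence the run changes for at most $2q$ of the $Gsk$ labels.

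The acceptance probabilities in the two experiments are at least $0.9$ and at most $0.55$, so
\begin{equation}\label{eq:adv}
0.35\le\frac{2q}{Gsk}+\frac{S^2}{2C}.
\end{equation}
Thus $q=\Omega(nk/\eps)$ or $S=\Omega(N^{1/4})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:samples}]
For one player, conditional samples are ordinary samples. Let $k=\lfloor(d/30)^{1/3}\rfloor$ and take $\Lambda=k$ in the proof of Lemma~\ref{lem:funnel}. Then $2s_k\le30k$. Place $C=k^2$ independent copies of the funnel's allocation sequence side by side, shifting each one up by $2s_k$ relative to the previous one. This defines $m$, and all allocations are at most $30k^3\le d$. Use the prices~\eqref{eq:price}. Each copy has a fixed allocation sum, so its random choices do not affect the outcomes in other copies. The preceding proof therefore applies with the copies as cells and $G=s=1$. Inequality~\eqref{eq:adv} gives $q+S=\Omega(k)$.
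\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}\label{app:small}

Put $\kappa=\lceil K\rceil$ and $\gamma=1/(8\log(2\kappa))$.

\paragraph{The tester.}
In one \emph{round}, choose a random matching on $[0:m]$ independently for each coordinate, as follows. Pick $h\in\{1,\dots,\kappa\}$ with probability $\gamma/h$, and use the empty matching with the remaining probability. Pick a uniform bit $\beta$. Match $u$ with $u+h$ whenever $\lfloor u/h\rfloor\equiv\beta\pmod2$ and $u+h\le m$. Two bids at distance $h\le\kappa$ are then matched with probability exactly $\gamma/(2h)$.

Each matching partitions $[0:m]$ into pairs and singletons. The products of these parts partition the grid into \emph{boxes}. Select each box independently with probability $1/(2\kappa)$, and query all its profiles. A round makes at most $1/(2\eps)$ queries in expectation.

The tester performs $O(1/\gamma)$ rounds and also queries $O(1/\eps)$ uniform profiles. It rejects if the queried set is not consistent. If the number of queries would exceed $20$ times its expectation, it accepts without querying. It is one-sided and non-adaptive, and it has the claimed query complexity.

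Let the input be $\eps$-far. If at least $\kappa/2$ profiles are inadmissible for some player, the uniform queries find one with probability at least $0.9$. We assume otherwise, and show that a round finds a conflict with probability $\Omega(\gamma)$.

\paragraph{Short disjoint conflicts.}
Initialize $W$ to the set of inadmissible profiles. While $|W|<\kappa$, Lemma~\ref{lem:ext} gives a conflicting pair outside $W$. By transitivity, we may choose it so that all points between its endpoints lie in $W$. Add both endpoints to $W$.

We obtain a family $P$ of at least $\kappa/4$ disjoint conflicting pairs, each of length at most $\kappa$. The final set $W$ has size at most $\kappa+1\le2\kappa$, and it contains the whole segment spanned by each pair.

\paragraph{Ranks.}
The difficulty is that many conflicts could fall in the same box. We control this by a heavy--light ranking of the prefix tree of $W$. For each prefix $(b_1,\dots,b_{i-1})$, order the possible next bids $u\in[0:m]$ by decreasing number of members of $W$ that begin with $(b_1,\dots,b_{i-1},u)$. Break ties in a fixed way. For $b\in W$, let $r_i(b)\ge1$ be the position of $b_i$ in this order. Appending $b_i$ to the prefix divides the count by at least $r_i(b)$, so
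\begin{equation}\label{eq:ranks}
\prod_{i=1}^nr_i(b)\le|W|\le2\kappa.
\end{equation}

Call $b\in W$ a \emph{leader} if no bid $b_i$ is matched with a bid that precedes it in the corresponding order. \emph{A box contains at most one leader.} Indeed, consider the first coordinate in which two profiles of a box differ. They have the same prefix and their bids there are matched, so one of them is not a leader.

Say that $b$ is \emph{exposed in direction $i$} if $r=r_i(b)\ge2$ and $b_i$ is matched with a bid that either precedes it or is at distance less than $2r$ from it. There are at most $5r$ such bids, and at most two at each distance. The probability of exposure is therefore at most $\gamma(1+\ln(5r))\le4\gamma\log r$. By~\eqref{eq:ranks} and a union bound, a given $b\in W$ is exposed in some direction with probability at most $1/2$.

\paragraph{Witnesses.}
Let $e\in P$ have direction $i$ and length $L$. The $L+1$ points of its segment have distinct ranks $r_i$. So at least $L/2-1$ interior points have rank greater than $L/2$. By transitivity, each such point conflicts with an endpoint of $e$; pair it with one such endpoint. These pairs, together with $e$ itself, are the \emph{witnesses} of $e$. There are at least $L/2$ of them, and each has length at most $L$.

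The \emph{head} of a witness is its member of smaller rank $r_i$. A witness \emph{succeeds} if its two $i$-th bids are matched and its head is not exposed in any direction other than $i$. The matchings are independent, so this has probability at least $\gamma/(4L)$. Counting witnesses separately for each $e\in P$, the expected number of successes is at least $\gamma|P|/8\ge\gamma\kappa/32$. A successful witness lies within one box, and its head is a leader.

A profile $b$ is the head of at most two successful witnesses, one of each of the following kinds.
\begin{itemize}
\item Suppose $b$ is an endpoint of $e$. Then $b$ determines $e$, because the pairs in $P$ are disjoint. The matching in the direction of $e$ determines the witness.
\item Suppose $b$ is interior to $e$. Then $r_i(b)>L/2\ge1$, and its partner is at distance at most $L<2r_i(b)$. So $b$ is exposed in direction $i$, and by success it is exposed in no other direction. This determines $i$, and the matching determines the partner. The partner is an endpoint of $e$, so it determines $e$.
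\end{itemize}

Let $Y$ be the number of boxes that contain a successful witness. Distinct leaders lie in distinct boxes, so $\E[Y]\ge\gamma\kappa/64$. Also $Y\le|W|\le2\kappa$. The round selects one of these boxes with probability
\[
\E\Big[1-\Big(1-\frac1{2\kappa}\Big)^{Y}\Big]\ge\frac{\E[Y]}{4\kappa}\ge\frac\gamma{256}.
\]
Thus $O(1/\gamma)=O(\log(2K))$ rounds find a conflict with probability at least $0.9$. The cap on the number of queries costs at most $1/20$, so the tester rejects with probability more than $2/3$. \qed

\end{document}
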